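\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\pd}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A posteriori measurement of active sources]{Determination of active sources in fractional diffusion equations from a posteriori boundary measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

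\begin{abstract}
We study the determination of the source of a time-fractional diffusion equation from the flux on a part of the boundary during an arbitrarily short final time interval. The known uniqueness theorems for these data require the source to be switched off before the measurement ends. We remove this requirement. The source may have an arbitrary past, provided that its final part extends to a quasi-analytic function over the whole time interval, or it may be piecewise quasi-analytic in time. In both classes we determine the spatial factor of a separated source for every order $\alpha\in(0,1)$, and a general space-time dependent source for every irrational order. Neither quasi-analyticity nor irrationality can be dropped. For irrational orders and an arbitrary known nonzero time factor, we show that the spatial factor is determined up to a finite dimensional space.
\end{abstract}

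\maketitle

\section{Introduction}

\subsection{Statement}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain of class $C^2$, and let
\[
\cA v=-\operatorname{div}(a\nabla v)+qv .
\]
Here $a\in C^1(\overline\Omega;\R^{d\times d})$ is symmetric and uniformly positive definite, and $q\in L^\infty(\Omega)$ is nonnegative. Let $\rho\in L^\infty(\Omega)$ be bounded below by a positive constant. For $\alpha\in(0,1)$, $T>0$, $F\in L^1(0,T;L^2(\Omega))$ and $u_0\in L^2(\Omega)$, we consider the weak solution of
\begin{equation}\label{eq1}
\begin{cases}
\rho\,\pd_t^\alpha u+\cA u=F & \text{in }\Omega\times(0,T),\\
u=0 & \text{on }\pd\Omega\times(0,T),\\
u=u_0 & \text{in }\Omega\times\{0\},
\end{cases}
\end{equation}
where $\pd_t^\alpha$ is the Caputo derivative. We write $\pd_{\nu_a}v=a\nabla v\cdot\nu$, with $\nu$ the outward unit normal. Throughout the article, $\Gamma$ is an arbitrary nonempty open subset of $\pd\Omega$ and $\epsilon\in(0,T)$ is arbitrary. We address two inverse problems.

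\smallskip
\noindent(IP1) For $u_0=0$ and $F(x,t)=\sigma(t)f(x)$ with $\sigma\not\equiv0$ known, determine $f$ from $\pd_{\nu_a}u|_{\Gamma\times(T-\epsilon,T)}$.

\noindent(IP2) Determine a general source $F(x,t)$ on $\Omega\times(0,T)$ from the same data.
\smallskip

By linearity, uniqueness is a question about the solutions that satisfy
\begin{equation}\label{data}
\pd_{\nu_a}u|_{\Gamma\times(T-\epsilon,T)}\equiv0 .
\end{equation}
So far these problems have been solved under the condition
\begin{equation}\label{off}
F=0\quad\text{on }\Omega\times(T-\delta,T)\quad\text{for some }\delta\in(0,T).
\end{equation}
Our purpose is to solve them without \eqref{off}.

\subsection{Motivations}
Equation \eqref{eq1} describes subdiffusion, such as the spreading of a contaminant in a heterogeneous medium \cite{MK}. Monitoring often starts long after the release began, and there is no reason for the release to have stopped by then. A leak may settle to a constant rate, decay exponentially or oscillate. Condition \eqref{off} excludes all these situations.

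\subsection{Known results}
For separated sources and measurement over the whole of $(0,T)$ we refer to \cite{KSXY} and its references. The memory of the fractional derivative was used in \cite{KJ,KLY,K2} to restrict the measurement to a final interval. These works use interior data, or boundary data richer than the flux.

The flux alone was treated by Janno and Kian \cite{JK}, with $u_0=0$ and under \eqref{off}. They solved (IP1) for all $\alpha\in(0,1)$ \cite[Theorem 1.1]{JK}, and they determined a source of the form $\sigma(t)f(x)$, with both factors unknown, for irrational $\alpha$ \cite[Theorem 1.2]{JK}. Yamamoto \cite{Y} obtained a result on (IP1) independently. Interior measurements for space-time fractional equations are considered in \cite{YLL}, and sparse measurements on the disk in \cite{CJKL}. The strongest result on (IP2) that we know is due to Janno \cite{J}. For irrational $\alpha$ and constant coefficients, he determined a general source, together with the initial value, under some spatial regularity assumptions.

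Condition \eqref{off} is assumed in \cite{JK,Y,CJKL,J}. In \cite{JK,J} it allows one to continue the flux analytically to all large times. Then \eqref{data} makes the Laplace transform of the flux entire, and one computes its jump across the negative axis. For an active source this argument is not available.

\subsection{Main results}
Let $M=(M_n)_{n\ge0}$ be a positive sequence such that $M_0=1$ and $m_n:=M_n/M_{n-1}$ is nondecreasing. For an open interval $I$ and a Banach space $X$, the Denjoy--Carleman class $C^M(I;X)$ consists of the smooth functions $g:I\to X$ such that, for each compact $K\subset I$ and some $C>0$,
\[
\sup_K\norm{g^{(n)}}\le C^{n+1}M_n,\qquad n\ge0 .
\]
We call $M$ \emph{quasi-analytic} if $\sum_n1/m_n=\infty$. By the Denjoy--Carleman theorem \cite[Section 1.3]{H}, this holds if and only if $C^M(\R;\C)$ contains no nonzero compactly supported function. The choice $M_n=n!$ gives the real analytic functions.

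\begin{defn}
Let $h\in L^1(0,T;X)$.
\begin{enumerate}
\item[(i)] We write $h\in\cE_M(X)$ if there are $\delta\in(0,T)$ and $g\in C^M((-\delta,T);X)$ such that $h=g$ a.e.\ on $(T-\delta,T)$.
\item[(ii)] We write $h\in\cP_M(X)$ if there is a partition $0=t_0<\dots<t_\ell=T$ such that, on each $(t_{i-1},t_i)$, $h$ coincides a.e.\ with a function $g_i$ of class $C^M$ on an open interval containing $[t_{i-1},t_i]$.
\end{enumerate}
\end{defn}

Both classes are linear spaces. In (i) the function $g$ need not be known, and no condition beyond integrability is imposed on $h$ in $(0,T-\delta)$. Condition \eqref{off} is the case $g=0$.

Our first result concerns (IP1) and holds for every order.

\begin{theorem}\label{t1}
Let $\alpha\in(0,1)$ and let $M$ be quasi-analytic. Let $u_0=0$ and $F=\sigma f$, where $f\in L^2(\Omega)$, $\sigma\in\cE_M(\C)\cup\cP_M(\C)$ and $\sigma\not\equiv0$. Then \eqref{data} implies $f\equiv0$.
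\end{theorem}

Our principal result concerns (IP2).

\begin{theorem}\label{t2}
Let $\alpha$ be irrational and let $M$ be quasi-analytic. Let $u_0\in L^2(\Omega)$ and $F\in\cE_M(L^2(\Omega))\cup\cP_M(L^2(\Omega))$. Then \eqref{data} implies that $u$ is stationary:
\[
u_0\in H^2(\Omega)\cap H^1_0(\Omega),\qquad F(\cdot,t)=\cA u_0,\quad u(\cdot,t)=u_0\quad\text{for a.e. }t\in(0,T).
\]
In particular, if $u_0=0$, or if $F$ satisfies \eqref{off}, then $F\equiv0$ and $u_0\equiv0$.
\end{theorem}

The hypotheses on $M$ and $\alpha$ are necessary.

\begin{theorem}\label{t3}
Let $u_0=0$.
\begin{enumerate}
\item[(a)] If $M$ is not quasi-analytic, then for every $\alpha\in(0,1)$ there are $\sigma\in C^M(\R;\C)$ and $f\in L^2(\Omega)$ such that $F=\sigma f\not\equiv0$ on $\Omega\times(0,T)$ and \eqref{data} holds with $\Gamma=\pd\Omega$.
\item[(b)] If $\alpha$ is rational, then two distinct sources $\sigma_1f_1$ and $\sigma_2f_2$ produce the same flux on $\pd\Omega\times(0,T)$. The $\sigma_j$ can be taken piecewise polynomial and zero on $(T-\epsilon,T)$.
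\end{enumerate}
\end{theorem}

Thus, for known $u_0$, \emph{the map $F\mapsto\pd_{\nu_a}u|_{\Gamma\times(T-\epsilon,T)}$ is injective on $\cE_M(L^2(\Omega))$ if and only if $\alpha$ is irrational and $M$ is quasi-analytic}. The same is true on $\cP_M(L^2(\Omega))$.

By Theorem \ref{t3}(a), uniqueness for (IP1) cannot hold for every $\sigma$. The next result limits the failure.

\begin{theorem}\label{t4}
Let $\alpha$ be irrational, $u_0=0$, and let $\sigma\in L^1(0,T)$ be any nonzero function. Then the space $\mathcal N_\sigma$ of all $f\in L^2(\Omega)$ for which $F=\sigma f$ gives \eqref{data} is finite dimensional.

Assume in addition that Dirichlet eigenfunctions of $\rho^{-1}\cA$ with distinct eigenvalues never have proportional conormal derivatives on $\Gamma$. Then, for every $f\in\mathcal N_\sigma\setminus\{0\}$, the function $\rho^{-1}f$ is an eigenfunction and $u=0$ on $\Omega\times(T-\epsilon,T)$.
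\end{theorem}

With $g=0$, Theorems \ref{t1} and \ref{t2} give \cite[Theorems 1.1 and 1.2]{JK} and the result of \cite{J} for a single equation in dimension $d\ge2$. The assumptions on $\Omega$ and on the coefficients are those of \cite{JK}. Among the new cases are all sources that are piecewise analytic in time, and all sources that, after an arbitrary past, become polynomial, exponential or trigonometric in time, with unknown coefficients in $L^2(\Omega)$. Even the case of a general source analytic in $t\in[0,T]$ appears to be new.

It matters that $g$ be regular across $t=0$. If $h\in C_0^\infty(\Omega)$, then $u=t^\alpha h$ has zero flux, and its source $\Gamma(1+\alpha)\rho h+t^\alpha\cA h$ is analytic for $t>0$. The example $u=th$ shows that Theorem \ref{t2} is false for $\alpha=1$. We do not treat orders $\alpha>1$, and we do not claim Theorem \ref{t4} for rational $\alpha$.

The proofs of Theorems \ref{t1} and \ref{t2} have two ingredients. First, we replace the resolvent of the elliptic operator, which has poles, by an entire function $W(z)$ that expresses the compatibility of a source with a flux (Proposition \ref{pW}). This is in the spirit of the flatness approach to control \cite{MRR}. Second, we show that a relation $\Phi(\pd_t^\alpha)c=0$, with $\Phi$ entire of exponential type and $c\in\cE_M$, implies $\Phi(e^{2i\pi\alpha}\pd_t^\alpha)c=0$ (Proposition \ref{pR}). The idea of exploiting this rotation and its irrationality is due to \cite{JK,J}, where it comes from the monodromy of the Laplace transform. Here we obtain it by comparing forward and backward derivatives on each half-line of frequencies. Such a comparison is classical in the study of antilocality \cite{SG}. Related separation results for fractional powers are known as entanglement principles \cite{FKU,LLY}.

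\section{Preliminary properties}

Let $H$ be the complex space $L^2(\Omega;\rho\,dx)$ and let $Y=L^2(\Gamma)$. The operator $A=\rho^{-1}\cA$, with domain $D(A)=H^2(\Omega)\cap H^1_0(\Omega)$, is positive and self-adjoint in $H$ and has a compact inverse. We denote its distinct eigenvalues by $\lambda_1<\lambda_2<\cdots$ and the orthogonal projections onto the eigenspaces by $P_n$. We put
\[
Bh=\pd_{\nu_a}h|_\Gamma,\qquad \omega=e^{2i\pi\alpha},\qquad \hat h(p)=\int_\R e^{-pt}h(t)\,dt .
\]
Complex powers are principal, and $\cB(X,X')$ is the space of bounded operators from $X$ to $X'$.

We extend $F$ and $\sigma$ by zero outside $(0,T)$. In terms of the Mittag-Leffler functions, the weak solution of \eqref{eq1} is (see \cite{SY,KY})
\[
u(t)=E_{\alpha,1}(-t^\alpha A)u_0+\int_0^tS(t-s)\rho^{-1}F(s)\,ds,\qquad S(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A).
\]
This formula defines $u$ for all $t>0$. The operator $B$ is bounded on $D(A^{7/8})\subset H^{7/4}(\Omega)$, and $|E_{\alpha,\beta}(-z)|\le C(1+|z|)^{-1}$ in a sector around $(0,\infty)$ \cite[Theorem 1.6]{P}. Hence $BS(t)$ and $BE_{\alpha,1}(-t^\alpha A)$ are analytic in $t>0$ with values in $\cB(H,Y)$, and their norms are $O(t^{\alpha/8-1})$ and $O(t^{-7\alpha/8})$ respectively. The flux $w=Bu$, extended by zero to $t<0$, is therefore locally integrable, and
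\begin{equation}\label{lap}
\hat w(p)=B(A+p^\alpha)^{-1}\big(\rho^{-1}\hat F(p)+p^{\alpha-1}u_0\big),\qquad \re p>0 .
\end{equation}

We will use Titchmarsh's convolution theorem: for scalar locally integrable functions with supports bounded below, $\inf\supp(h_1*h_2)=\inf\supp h_1+\inf\supp h_2$.

In Sections 2--4, $M$ is quasi-analytic. Replacing $m_n$ by $\max(m_n,n)$ enlarges $C^M$ and preserves quasi-analyticity, by Cauchy's condensation test. So we assume $m_n\ge n$. Then $n!\le M_n$ and $M_jM_{n-j}\le M_n$. We begin with two lemmas on the class $C^M$.

\begin{lemma}\label{lP}
Let $r\ge0$ and let $k\in L^1_{loc}(\R;\cB(X,X'))$ be real analytic outside $[-r,r]$. Let $h\in L^1(\R;X)$ have compact support and be of class $C^M$ on $(b_1,b_2)$. Then $k*h$ is of class $C^M$ on $(b_1+r,b_2-r)$.
\end{lemma}

\begin{proof}
Let $t$ range over a compact subset of $(b_1+r,b_2-r)$, and choose $r'>r$ so that $[t-r',t+r']$ stays in a compact subset of $(b_1,b_2)$. Splitting the convolution at distance $r'$ and differentiating, we get
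\begin{align*}
(k*h)^{(n)}(t)={}&\int_{-r'}^{r'}k(s)h^{(n)}(t-s)\,ds+\int_{|t-s|>r'}k^{(n)}(t-s)h(s)\,ds\\
&+\sum_{j<n}\big[k^{(j)}(r')h^{(n-1-j)}(t-r')-k^{(j)}(-r')h^{(n-1-j)}(t+r')\big].
\end{align*}
Since $n!\le M_n$ and $j!\,M_{n-1-j}\le M_n$, the right side is bounded by $C^{n+1}M_n$.
\end{proof}

The next lemma is a variant of Beurling's quasi-analyticity theorem \cite[Chapter VII]{Ko} and of H\"ormander's quasi-analytic form of Holmgren's theorem \cite{H2}. We include a proof that needs no further regularity of $M$.

\begin{lemma}\label{lQ}
Let $J$ be an open interval and $g\in C^M(J;\C)$. Let $h(t)=\int_\R e^{i\tau t}\theta(\tau)\,d\tau$, where $\theta\in L^1(\R)$ vanishes on $(0,\infty)$ or on $(-\infty,0)$. If $v=g+h$ vanishes on a nonempty open subinterval of $J$, then $v=0$ on $J$.
\end{lemma}

\begin{proof}
Suppose not. After a translation, and a reflection if needed, there is $\delta>0$ such that $[-3\delta,3\delta]\subset J$, $v=0$ on $[-3\delta,0]$, and $v$ vanishes on no interval $(0,c)$. After a complex conjugation if needed, $\theta=0$ on $(0,\infty)$.

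For $\lambda\ge2/\delta$ put $b_n=\min(1/\lambda,1/m_n)$. This sequence is nonincreasing, bounded by $\delta/2$ and not summable. So there is $N$ with $\delta/2\le b_1+\dots+b_N\le\delta$. Let $\chi$ be the convolution of $\one_{[-2\delta,2\delta]}$ with the $N$ functions $(2b_n)^{-1}\one_{[-b_n,b_n]}$. Then $\chi=1$ on $[-\delta,\delta]$, $\supp\chi\subset[-3\delta,3\delta]$, and
\[
\norm{\chi^{(n)}}_\infty\le L_n:=(b_1\cdots b_n)^{-1},\qquad 0\le n\le N .
\]
We have $M_n\le L_n$ and $L_jL_{n-j}\le L_n$. Hence $\norm{(\chi g)^{(n)}}_\infty\le C^{n+1}L_n$ for $n\le N$, with $C$ independent of $\lambda$. Also, for $\tau>0$,
\[
|\widehat{\chi h}(i\tau)|=\Big|\int_{-\infty}^0\hat\chi(i\tau-i\tau')\theta(\tau')\,d\tau'\Big|\le6\delta\norm{\theta}_{L^1}L_n\tau^{-n}.
\]
So there is $C_1\ge1$, independent of $\lambda$, such that $|\widehat{\chi v}(i\tau)|\le C_1$ for all $\tau\in\R$ and
\[
|\widehat{\chi v}(i\tau)|\le C_1\min_{0\le n\le N}\prod_{j=1}^n\frac{C_1}{b_j\tau}
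=C_1\exp\Big(-\sum_{j=1}^N\log^+\frac{b_j\tau}{C_1}\Big),\qquad\tau>0 .
\]
The function $\chi v$ is supported in $[0,3\delta]$, so its Laplace transform is bounded in $\re p\ge0$. We apply the Poisson inequality at $p=\lambda$. Since $C_1/b_j\ge\lambda$, it gives
\[
\log|\widehat{\chi v}(\lambda)|\le\log C_1-\frac{\lambda}{2\pi}\sum_{j=1}^N\int_{C_1/b_j}^\infty\log\frac{b_j\tau}{C_1}\,\frac{d\tau}{\tau^2}
\le\log C_1-\frac{\lambda\delta}{4\pi C_1}.
\]
Consequently $\int_0^\delta e^{-\lambda t}v(t)\,dt=O(e^{-c\lambda})$ as $\lambda\to+\infty$, for some $c\in(0,\delta)$. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems, $v=0$ on $(0,c)$. This is a contradiction.
\end{proof}

We turn to the elliptic operator. The following Carleman estimate is standard \cite{FI}. We recall the computation to show that our regularity assumptions suffice.

\begin{lemma}\label{lC}
There are a positive function $\varphi\in C^2(\overline\Omega)$ and constants $C,\tau_0\ge1$ such that
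\[
\tau^3\norm{e^{\tau\varphi}h}_H^2\le C\big(\norm{e^{\tau\varphi}Ah}_H^2+\tau\norm{e^{\tau\varphi}Bh}_Y^2\big),\qquad h\in D(A),\ \tau\ge\tau_0 .
\]
\end{lemma}

\begin{proof}
Enlarge $\Omega$ across a small piece of $\Gamma$ to a $C^2$ domain $\Omega'$, and take a ball $\mathcal O\Subset\Omega'\setminus\overline\Omega$. By \cite[Chapter 1, Lemma 1.1]{FI}, there is $\psi\in C^2(\overline{\Omega'})$ that is positive in $\Omega'$, zero on $\pd\Omega'$, and has no critical point in $\overline{\Omega'}\setminus\mathcal O$. Thus $\nabla\psi\ne0$ on $\overline\Omega$ and $\pd_{\nu_a}\psi\le0$ on $\pd\Omega\setminus\Gamma$.

Write $L=\operatorname{div}(a\nabla\,\cdot)$ and $|\xi|_a^2=a\xi\cdot\xi$. For $\gamma\ge1$ put $\varphi=e^{\gamma\psi}$ and $\beta=\gamma^2\varphi|\nabla\psi|_a^2\in C^1(\overline\Omega)$. We may take $h$ real. With $v=e^{\tau\varphi}h$, set
\[
S_1=Lv+\tau^2|\nabla\varphi|_a^2v,\qquad S_2=-2\tau(a\nabla\varphi\cdot\nabla v+\beta v).
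\]
Then $S_1+S_2=e^{\tau\varphi}Lh+\tau(L\varphi-2\beta)v$. Integrating by parts and using $v|_{\pd\Omega}=0$, we find
\begin{align*}
\int_\Omega S_1S_2={}&\tau\int_\Omega\Big[\beta|\nabla v|_a^2+2\gamma^2\varphi(a\nabla\psi\cdot\nabla v)^2+O(\gamma\varphi)|\nabla v|^2+2v\,a\nabla\beta\cdot\nabla v\Big]\\
&+\tau^3\int_\Omega\big[\gamma^4|\nabla\psi|_a^4+O(\gamma^3)\big]\varphi^3v^2-\tau\int_{\pd\Omega}\pd_{\nu_a}\varphi\,|\nabla v|_a^2 .
\end{align*}
Fix $\gamma$ large. For large $\tau$ the right side is at least $c\tau^3\norm v_H^2-C\tau\norm{e^{\tau\varphi}Bh}_Y^2$. Since $Lh=qh-\rho Ah$, the left side is at most $C\norm{e^{\tau\varphi}Ah}_H^2+C\tau^2\norm v_H^2$. The lemma follows for large $\tau$.
\end{proof}

\begin{proposition}\label{pW}
There is an entire function $W:\C\to\cB(H\times Y,H\times Y)$, with $\norm{W(z)}\le Ce^{2|z|}$, such that for all $z\in\C$
\begin{equation}\label{ker}
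\ker W(z)=\{((A+z)h,Bh):\ h\in D(A)\}.
\end{equation}
Moreover, $B$ is injective on every eigenspace of $A$.
\end{proposition}

\begin{proof}
Consider the linear space of sequences $(h_j)_{j\ge0}$ in $D(A)$ whose norms grow at most geometrically. For such a sequence put
\[
f_j=Ah_j+h_{j+1},\qquad y_j=Bh_j,\qquad N_j=\norm{e^{(\tau_0+j)\varphi}h_j}_H .
\]
Since $\varphi>0$, Lemma \ref{lC} with $\tau=\tau_0+j$ gives
\[
(j+1)^{3/2}N_j\le CN_{j+1}+C^{j+1}(\norm{f_j}+\norm{y_j}),
\]
with $C$ independent of $j$ and of the sequence. We iterate this inequality. The remainder $C^n(n!)^{-3/2}N_n$ tends to zero, so
\[
\norm{h_0}\le\sum_{j\ge0}\frac{C^{2j+1}}{(j!)^{3/2}}(\norm{f_j}+\norm{y_j})
\le C'\Big(\sum_{j\ge0}\frac{\norm{f_j}^2+\norm{y_j}^2}{(j!)^2}\Big)^{1/2}.
\]
Hence $(f_j/j!,y_j/j!)_{j\ge0}\mapsto h_0$ is a well defined bounded linear map on a subspace of the Hilbert space $\ell^2(H\times Y)$. Extend it to $\Lambda\in\cB(\ell^2(H\times Y),H)$, and define
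\[
U(z)(f,y)=\Lambda\big((z^jf/j!,\,z^jy/j!)_{j\ge0}\big).
\]
Then $U$ is entire and $\norm{U(z)}\le\norm\Lambda e^{|z|}$. The choice $h_j=z^jh$ yields
\begin{equation}\label{left}
U(z)((A+z)h,Bh)=h,\qquad h\in D(A),\ z\in\C .
\end{equation}
With $z=-\lambda_n$, this proves the last assertion. Finally, set
\[
W(z)(f,y)=(h-v,\ y-Bv),\quad\text{where }h=U(z)(f,y),\quad v=A^{-1}(f-zh).
\]
If $W(z)(f,y)=0$, then $h=v\in D(A)$, $(A+z)h=f$ and $Bh=y$. The reverse inclusion in \eqref{ker} follows from \eqref{left}.
\end{proof}

Next we give a meaning to functions of $\pd_t^\alpha$, by mollification. Let $\mu=(1+\alpha)/2\in(\alpha,1)$. For each $r>0$ fix an even function $\eta\ge0$ of Gevrey order $1/\mu$, supported in $[-r,r]$ and with integral $1$. Integration by parts gives
\[
|\hat\eta(p)|\le Ce^{r|\re p|-c|p|^\mu},\qquad p\in\C .
\]
Let $\Phi$ be a Banach space valued function that is holomorphic near the closed sector $\Sigma=\{|\arg z|\le\alpha\pi\}\cup\{0\}$ and satisfies $\norm{\Phi(z)}\le Ce^{C|z|}$ on $\Sigma$. We define
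\[
k[\Phi](t)=\frac1{2\pi}\int_\R e^{i\tau t}\Phi((i\tau)^\alpha)\hat\eta(i\tau)\,d\tau .
\]

\begin{lemma}\label{lK}
The function $k[\Phi]$ is bounded and continuous, vanishes for $t<-r$, and is analytic for $t>r$. Its Laplace transform is $\Phi(p^\alpha)\hat\eta(p)$ for $\re p>0$.
\end{lemma}

\begin{proof}
Since $\mu>\alpha$, we have $\norm{\Phi(p^\alpha)\hat\eta(p)}\le Ce^{r|\re p|-c'|p|^\mu}$ on $\C\setminus(-\infty,0)$. This gives boundedness and continuity, and it allows us to move the line of integration to $\re p=s>0$. We obtain $\norm{k[\Phi](t)}\le Ce^{s(t+r)}$ for all $s>0$, so $k[\Phi]=0$ for $t<-r$. Fourier inversion on the line $\re p=s$ gives the Laplace transform. For $t>r$ we deform the line to the rays $\arg p=\pm3\pi/4$. The resulting integral is holomorphic in the sector $|\arg(t-r)|<\pi/4$.
\end{proof}

The following proposition is the key step of the article.

\begin{proposition}\label{pR}
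Let $X,X'$ be Hilbert spaces and let $\Phi:\C\to\cB(X,X')$ be entire of exponential type. For $\zeta\in\C$ put $k_\zeta=k[\Phi(\zeta\,\cdot)]$. Let $I=(-b_0,T')$, where $b_0>0$ and $0<b<T'$, and let $2r<\min(b_0,T'-b)$. Suppose that $c\in L^1_{loc}(\R;X)$ vanishes on $(-\infty,0)$ and coincides on $(b,T')$ with a bounded function $g\in C^M(I;X)$. Then
\[
k_\zeta*c=0\ \text{ on }(-\infty,T'-r)\quad\Longrightarrow\quad k_{\omega\zeta}*c=0\ \text{ on }(-\infty,T'-r).
\]
\end{proposition}

\begin{proof}
The values of $c$ after $T'$ do not affect these convolutions on $(-\infty,T'-r)$, so we set them to zero. Let $J=(-b_0+r,T'-r)$ and $\check k_\zeta(t)=k_\zeta(-t)$. We introduce the forward and backward convolutions
\[
R^+_\zeta=k_\zeta*c,\qquad R^-_\zeta=\check k_\zeta*(c-g\one_I).
\]
By Lemma \ref{lK}, $R^+_\zeta=0$ on $(-\infty,-r)$. Since $c-g\one_I$ vanishes on $(b,\infty)$, we also have $R^-_\zeta=0$ on $(b+r,\infty)$. Thus, for every $\zeta$, each of these two functions vanishes on a nonempty open subinterval of $J$.

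Let $\zeta'=e^{\pm i\pi\alpha}\zeta$ and write
\[
R^+_\zeta-R^-_{\zeta'}=(k_\zeta-\check k_{\zeta'})*c+\check k_{\zeta'}*(g\one_I).
\]
The last term is of class $C^M$ on $J$, by Lemmas \ref{lP} and \ref{lK}. As $\eta$ is even, the first term on the right is the inverse Fourier transform of the integrable function
\[
\tau\mapsto\big[\Phi(\zeta(i\tau)^\alpha)-\Phi(\zeta'(-i\tau)^\alpha)\big]\hat\eta(i\tau)\,\hat c(i\tau).
\]
This function vanishes for $\pm\tau>0$, because $(i\tau)^\alpha=e^{\pm i\pi\alpha}(-i\tau)^\alpha$ there. We apply Lemma \ref{lQ} to scalar products with fixed vectors of $X'$. It shows that if one of $R^+_\zeta$ and $R^-_{\zeta'}$ vanishes on $J$, then so does the other. Using this once with each sign, we obtain on $J$
\[
R^+_\zeta=0\quad\Longrightarrow\quad R^-_{e^{i\pi\alpha}\zeta}=0\quad\Longrightarrow\quad R^+_{\omega\zeta}=0 .
\]
Since $J\cup(-\infty,-r)=(-\infty,T'-r)$, the proof is complete.
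\end{proof}

\section{Proof of Theorem \ref{t1}}

We divide the proof into three steps. In the first two, we replace \eqref{data} by the weaker assumption $w|_{(0,T)}\in\cE_M(Y)$. This extra generality is used in the third step. Steps 1 and 3 are written for general $F$ and $u_0$, because they also serve for Theorem \ref{t2}.

\medskip
\textbf{Step 1.} Assume that
\begin{equation}\label{both}
F\in\cE_M(H),\qquad w|_{(0,T)}\in\cE_M(Y).
\end{equation}
Let $X=H\times H\times Y$ and
\[
c(t)=\one_{(0,\infty)}(t)\,(\rho^{-1}F(t),u_0,w(t)),\qquad \Phi(z)(h,v,y)=W(z)(h+zv,y).
\]
The function $\Phi$ is entire of exponential type. By \eqref{lap} and \eqref{ker}, $\Phi(p^\alpha)\hat c(p)=0$ for $\re p>0$. Hence, in the notation of Proposition \ref{pR}, $k_1*c=0$ on $\R$.

By \eqref{both}, there is $\delta\in(0,T)$ such that $c$ coincides on $(T-\delta,T)$ with an element of $C^M((-\delta,T);X)$. Let $T'\in(T-\delta,T)$. We apply Proposition \ref{pR} repeatedly, with $b=T-\delta$ and $b_0=\delta/2$. For all sufficiently small $r$ we get
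\begin{equation}\label{orbit}
k_{\omega^n}*c=0\quad\text{on }(-\infty,T'-r),\qquad n=0,1,2,\dots
\end{equation}

\medskip
\textbf{Step 2.} We show that, if $u_0=0$, $F=\sigma f$ and $\sigma\not\equiv0$, then \eqref{both} implies $f\equiv0$. Put $h=\rho^{-1}f$ and
\[
K(z)=B(A+z)^{-1}h,\qquad Z(z)=W(\omega z)(h,K(z)).
\]
Both functions are holomorphic in $\C\setminus\{-\lambda_n:n\in\N\}$. The function $K$ is bounded on $\Sigma$, so $k[Z]$ is defined. By \eqref{lap}, $\hat c(p)=\hat\sigma(p)(h,0,K(p^\alpha))$. Comparing Laplace transforms, we find
\[
k_\omega*c=k[Z]*\sigma .
\]
Let $s_0=\inf\supp\sigma<T$, and choose $T'$ and $r$ in \eqref{orbit} so that $s_0+2r<T'$. By Titchmarsh's theorem, $k[Z]$ vanishes on $(-\infty,T'-r-s_0)$. This interval overlaps $(r,\infty)$, where $k[Z]$ is analytic. Hence $k[Z]\equiv0$, and Lemma \ref{lK} gives $Z\equiv0$.

Since $\omega\ne1$, the point $z=-\lambda_n/\omega$ is not on the negative axis. Evaluating $Z$ there, we obtain
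\[
W(-\lambda_n)\big(h,K(-\lambda_n/\omega)\big)=0 .
\]
By \eqref{ker}, $h$ lies in the range of $A-\lambda_n$, that is, $P_nh=0$. This holds for all $n$, so $f\equiv0$. In particular, the theorem is proved for $\sigma\in\cE_M(\C)$.

\medskip
\textbf{Step 3.} Assume \eqref{data}, and let $F\in\cP_M(H)$ have pieces $g_1,\dots,g_\ell$. If $\ell=1$, then $F\in\cE_M(H)$. Suppose that $\ell\ge2$ and put $s=t_{\ell-1}$. By Lemma \ref{lP} with $r=0$, the flux $w$ is of class $C^M$ on $(s,T)$. By \eqref{data} and quasi-analyticity, it vanishes there.

Choose $\delta>0$ so small that $[s-\delta,s+\delta]$ is contained in $(t_{\ell-2},T)$ and in the domains of $g_{\ell-1}$ and $g_\ell$. Let $\tilde u$ be the solution with initial value $u_0$ whose source equals $F$ on $(0,s)$ and $g_{\ell-1}$ on $(s,s+\delta)$. By Lemma \ref{lP}, its flux $\tilde w$ is of class $C^M$ on $(s-\delta,s+\delta)$. The function $t\mapsto(u-\tilde u)(s+t)$ solves \eqref{eq1} on $(0,\delta)$ with zero initial value. Its source and flux are
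\begin{equation}\label{jump}
(g_\ell-g_{\ell-1})(s+\cdot)\qquad\text{and}\qquad-\tilde w(s+\cdot).
\end{equation}
Both extend to functions of class $C^M$ on $(-\delta,\delta)$. So they satisfy \eqref{both} with $T$ replaced by $\delta$.

Now let $F=\sigma f$ with $\sigma\in\cP_M(\C)$. The source in \eqref{jump} is then a scalar function times $f$, and Step 2 shows that it vanishes on $(0,\delta)$. By quasi-analyticity, $g_{\ell-1}$ and $g_\ell$ agree on their common domain, so the point $t_{\ell-1}$ can be removed from the partition. By induction we reach $\ell=1$, and Step 2 gives $f\equiv0$. This proves Theorem \ref{t1}.\qed

\section{Proof of Theorem \ref{t2}}

We first prove the conclusion under assumption \eqref{both}, using the notation of Step 1 of Section 3. For fixed $t<T'-r$, the function
\[
\zeta\mapsto(k_\zeta*c)(t)=\int_0^{T'}k_\zeta(t-s)c(s)\,ds
\]
is entire. Since $\alpha$ is irrational, \eqref{orbit} provides infinitely many zeros of this function on the unit circle. So it vanishes identically. Differentiating at $\zeta=0$, we get
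\[
\eta_j*\big(\Phi^{(j)}(0)c\big)=0\quad\text{on }(-\infty,T'-r),\qquad j\ge0,
\]
where $\eta_j=k[z\mapsto z^j]$. We have $\eta_0=\eta$. For $j\ge1$, the convolution of $\eta_j$ with $t_+^{\alpha j-1}/\Gamma(\alpha j)$ equals $\eta$, as one sees from the Laplace transforms. Therefore
\[
\eta*\big(\Phi^{(j)}(0)c\big)=0\quad\text{on }(-\infty,T'-r),\qquad j\ge0 .
\]
Letting $r\to0$ and then $T'\to T$, we find that $\Phi^{(j)}(0)c(t)=0$ for all $j$ and a.e.\ $t\in(0,T)$. For these $t$,
\[
W(z)\big(\rho^{-1}F(t)+zu_0,\,w(t)\big)=0,\qquad z\in\C .
\]
Taking $z=-\lambda_n$ and applying \eqref{ker}, we obtain
\[
P_n\rho^{-1}F(t)=\lambda_nP_nu_0,\qquad n\in\N .
\]
Hence $u_0\in D(A)$ and $F(t)=\cA u_0$ for a.e.\ $t\in(0,T)$. The constant function $u_0$ then solves \eqref{eq1}, so $u(t)=u_0$. This proves the theorem for $F\in\cE_M(H)$.

Let now $F\in\cP_M(H)$, with $\ell\ge2$ pieces. We apply what we have just proved to the pair \eqref{jump}, for which the initial value is zero. It gives $g_\ell=g_{\ell-1}$ on $(s,s+\delta)$. As in Step 3 of Section 3, induction on $\ell$ shows that $F\in\cE_M(H)$, and the conclusion follows.

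The last assertion of the theorem holds because $A$ is injective.\qed

\section{Proof of Theorem \ref{t3}}

\textbf{Step 1.} We prove (a). Since $M$ is not quasi-analytic, there are nonzero functions $\xi_1\in C^M(\R;\C)$ and $\xi_2\in C^\infty(\R)$ with compact supports in $(0,(T-\epsilon)/2)$. Put $\xi=\xi_1*\xi_2\not\equiv0$ and
\[
\sigma=\pd_t^\alpha\xi+\lambda_1\xi=\xi_1*(\pd_t^\alpha\xi_2+\lambda_1\xi_2)\in C^M(\R;\C).
\]
Let $v$ be an eigenfunction of $A$ for $\lambda_1$, and let $f=\rho v$. The solution with source $\sigma f$ is $u=\xi v$. It vanishes for $t>T-\epsilon$, so \eqref{data} holds. It is not identically zero, so neither is its source.

\medskip
\textbf{Step 2.} We show that for every $N\in\N$ there is $h\in H\setminus\{0\}$ such that
\begin{equation}\label{flat}
\pd_{\nu_a}A^{-j}h=0\quad\text{on }\pd\Omega,\qquad j=1,\dots,N .
\end{equation}
If the coefficients are smooth in some ball, one can take $h=A^Nh_0$, with $h_0$ a test function in that ball. In general, let
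\[
\mathcal V=\{v\in H^1(\Omega):\cA v=0\},\qquad\mathcal U=\mathcal V+A^{-1}\mathcal V+\dots+A^{-(N-1)}\mathcal V .
\]
By Green's formula,
\[
\langle h,A^{-(j-1)}v\rangle_H=-\int_{\pd\Omega}(\pd_{\nu_a}A^{-j}h)\,\overline v,\qquad v\in\mathcal V .
\]
The traces of the elements of $\mathcal V$ fill $H^{1/2}(\pd\Omega)$. So every $h\perp\mathcal U$ satisfies \eqref{flat}, and it suffices to show that $\mathcal U$ is not dense in $H$.

For $v\in\mathcal U$ put $v_j=(\rho^{-1}\cA)^jv$. Then $v_j\in H^1(\Omega)$ and $v_N=0$. Fix a nonzero $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$, and set
\[
n_{2j}=\norm{\chi^{2j}v_j}_{L^2},\qquad n_{2j+1}=\norm{\chi^{2j+1}\nabla v_j}_{L^2},\qquad n_l^*=\max_{i\le l}n_i .
\]
Testing $\cA v_j=\rho v_{j+1}$ with $\chi^{4j+2}\overline{v_j}$ and with $\chi^{4j+4}\overline{v_{j+1}}$, we get
\begin{align*}
n_{2j+1}^2&\le Cn_{2j}(n_{2j+1}+n_{2j+2}),\\
n_{2j+2}^2&\le Cn_{2j+1}(n_{2j+2}+n_{2j+3})+Cn_{2j}n_{2j+2}.
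\end{align*}
Hence $(n_l^*)^2\le Cn_{l-1}^*n_{l+1}^*$ for $1\le l\le2N-1$. Since $n_{2N}^*=n_{2N-1}^*$, descending induction gives $n_1\le Cn_0$. In other words, $\norm{\chi\nabla v}_{L^2}\le C\norm v_{L^2}$ on $\mathcal U$. If $\mathcal U$ were dense, every element of $L^2(\Omega)$ would be locally $H^1$ in $\{\chi>0\}$, which is false.

\medskip
\textbf{Step 3.} We prove (b). Write $\alpha=m/N$ with $m,N\in\N$, and let $h\ne0$ satisfy \eqref{flat}. Let $\xi(t)=t^m(T-\epsilon-t)^m$ on $(0,T-\epsilon)$ and $\xi=0$ elsewhere, so that $\xi\in W^{m,\infty}(\R)$. Set
\[
\sigma_1=\xi,\qquad f_1=\rho h,\qquad\sigma_2=(-1)^N\xi^{(m)},\qquad f_2=\rho A^{-N}h .
\]
The two sources are distinct, because $\sigma_1$ and $\sigma_2$ are linearly independent and $h\neq0$. Put $z=p^\alpha$, so that $z^N=p^m$. The difference of the two solutions has the Laplace transform
\[
\hat\xi(p)(A+z)^{-1}\big(h-(-z)^NA^{-N}h\big)=\hat\xi(p)\sum_{j=0}^{N-1}(-z)^jA^{-1-j}h .
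\]
By \eqref{flat}, its conormal derivative vanishes on $\pd\Omega$. So the two fluxes coincide.\qed

\section{Proof of Theorem \ref{t4}}

We eliminate $\sigma$ by the cross relation familiar from blind channel identification \cite{XLTK}. For $j=1,2$, let $f_j\in\mathcal N_\sigma$ and $\xi_j\in Y$. For $t>0$ define
\[
\kappa_j(t)=\langle BS(t)\rho^{-1}f_j,\xi_j\rangle_Y,\qquad y_j=(\kappa_j*\sigma)\one_{(0,T)},
\]
and put $K_j(z)=\langle B(A+z)^{-1}\rho^{-1}f_j,\xi_j\rangle_Y$. Then $\hat\kappa_j(p)=K_j(p^\alpha)$. By \eqref{data}, $y_j$ is supported in $[0,T-\epsilon]$, so $\hat y_j$ is entire. On $(0,T)$ we have
\[
\kappa_1*y_2=\kappa_1*\kappa_2*\sigma=\kappa_2*y_1 .
\]
The first and last members are analytic on $(T-\epsilon,\infty)$. So they agree on $(0,\infty)$, and
\[
K_1(p^\alpha)\hat y_2(p)=K_2(p^\alpha)\hat y_1(p),\qquad\re p>0 .
\]
The $K_j$ are holomorphic in $|z|<\lambda_1$. Continuing this identity $n$ times around the origin, we get
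\[
K_1(\omega^np^\alpha)\hat y_2(p)=K_2(\omega^np^\alpha)\hat y_1(p),\qquad 0<p<\lambda_1^{1/\alpha},\ n\in\N .
\]
Since $\alpha$ is irrational, it follows that for these $p$
\begin{equation}\label{cross}
K_1(z)\hat y_2(p)=K_2(z)\hat y_1(p),\qquad z\in\C\setminus\{-\lambda_n:n\in\N\}.
\end{equation}

Assume that $\mathcal N_\sigma\ne\{0\}$. The residue of $K_j$ at $-\lambda_n$ is $\langle BP_n\rho^{-1}f_j,\xi_j\rangle_Y$, and $B$ is injective on eigenspaces. So we can fix $f_1$, $\xi_1$ and $n_0$ such that $K_1$ has a pole at $-\lambda_{n_0}$. Then $\kappa_1$ is analytic and not identically zero, and Titchmarsh's theorem gives $y_1\not\equiv0$. Choose $p$ in \eqref{cross} with $\hat y_1(p)\ne0$. We find that $K_2$ is a constant multiple of $K_1$, for every $f_2\in\mathcal N_\sigma$ and every $\xi_2\in Y$. Let $c_n$ be the ratio of the residues of $K_1$ at $-\lambda_n$ and at $-\lambda_{n_0}$. Comparing residues, we obtain
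\begin{equation}\label{collinear}
BP_n\rho^{-1}f=c_n\,BP_{n_0}\rho^{-1}f,\qquad f\in\mathcal N_\sigma,\ n\in\N .
\end{equation}
Hence $f\mapsto P_{n_0}\rho^{-1}f$ is injective on $\mathcal N_\sigma$. The dimension of $\mathcal N_\sigma$ is therefore at most the multiplicity of $\lambda_{n_0}$.

Under the additional assumption, \eqref{collinear} forces $P_n\rho^{-1}f=0$ for $n\ne n_0$. So, for $f\in\mathcal N_\sigma\setminus\{0\}$, the function $\rho^{-1}f$ is an eigenfunction, and $u(t)=y(t)\rho^{-1}f$ for a scalar function $y$. Since $B\rho^{-1}f\ne0$, condition \eqref{data} gives $y=0$ on $(T-\epsilon,T)$. This completes the proof.\qed

\end{document}
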